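\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts}

\def\tr{{\rm Tr}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\ux{{\underline{x}}}
\def\frH{{\mathfrak H}}
\def\cB{{\mathcal B}}
\def\1{{\bf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\parskip=6pt

\title[Uniqueness for the GP hierarchy via a weighted norm]
{Unconditional uniqueness for the cubic Gross-Pitaevskii hierarchy via a weighted norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the unconditional uniqueness theorem of Chen, Hainzl, Pavlovi\'c and Seiringer for the cubic Gross-Pitaevskii hierarchy in $\R^3$. After an application of the quantum de Finetti theorem, uniqueness follows from one contraction estimate, which rests on the dispersive inequality and the Leibniz rule. The proof uses no Duhamel expansion, combinatorics, Strichartz estimates or transport theory.
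\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof that solutions of the cubic Gross-Pitaevskii (GP) hierarchy in $\R^3$ are unconditionally unique. The hierarchy governs the limits, as $N\to\infty$, of the marginal density matrices of $N$ bosons whose pair interaction shrinks to a delta function. Uniqueness is the step which identifies these limits in terms of the cubic nonlinear Schr\"odinger equation (NLS).

The unknown is a sequence $\gamma=(\gamma^{(k)})_{k\in\N}$ of trace class operators on $L^2_{sym}(\R^{3k})$. We identify them with their kernels $\gamma^{(k)}(\ux_k;\ux_k')\in L^2(\R^{6k})$, where $\ux_k=(x_1,\dots,x_k)$. The GP hierarchy reads
\begin{equation}\label{eq-GP}
 i\partial_t\gamma^{(k)}=\sum_{j=1}^k[-\Delta_{x_j},\gamma^{(k)}]+\lambda B_{k+1}\gamma^{(k+1)}\,,\qquad k\in\N\,,
\end{equation}
with $\lambda=1$ (defocusing) or $\lambda=-1$ (focusing), and
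\begin{align}\label{eq-B}
 (B_{k+1}\gamma^{(k+1)})(\ux_k;\ux_k')
 =\sum_{j=1}^k\int dy\,dy'\,\big[&\delta(x_j-y)\delta(x_j-y')\\
 &-\delta(x_j'-y)\delta(x_j'-y')\big]\,\gamma^{(k+1)}(\ux_k,y;\ux_k',y')\,.\nonumber
\end{align}
As usual, the delta functions stand for limits of smooth approximate identities.

Let $U(t):=e^{it\Delta}$, $U^{(k)}(t):=\prod_{j=1}^ke^{it(\Delta_{x_j}-\Delta_{x_j'})}$, and $\langle\nabla\rangle:=\sqrt{1-\Delta}$. The space $\frH^1$ consists of the sequences for which there is an $M<\infty$ with
\begin{equation}\label{eq-H1}
 \tr\,\big|\langle\nabla\rangle^{\otimes k}\,\gamma^{(k)}\,\langle\nabla\rangle^{\otimes k}\big|\leq M^{2k}\,,\qquad k\in\N\,.
\end{equation}
A {\em mild solution in $L^\infty_{t\in[0,T)}\frH^1$} obeys \eqref{eq-H1} with the same $M$ for all $t\in[0,T)$, and satisfies
\begin{equation}\label{eq-Duhamel}
 \gamma^{(k)}(t)=U^{(k)}(t)\gamma^{(k)}(0)-i\lambda\int_0^t ds\,U^{(k)}(t-s)B_{k+1}\gamma^{(k+1)}(s)
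\end{equation}
for all $k\in\N$ and $t\in[0,T)$. It is enough that \eqref{eq-Duhamel} hold after pairing with Schwartz functions.\footnote{The integral term is printed with the opposite sign in \cite{CHPS}. We use the sign that agrees with \eqref{eq-GP} and \eqref{eq-NLS}. Both values of $\lambda$ are covered in any case.} The basic examples are the factorized solutions $\gamma^{(k)}(t)=(|\phi_t\rangle\langle\phi_t|)^{\otimes k}$, where $\phi_t$ is bounded in $H^1$ and solves
\begin{equation}\label{eq-NLS}
 i\partial_t\phi_t=-\Delta\phi_t+\lambda|\phi_t|^2\phi_t\,.
\end{equation}

The first uniqueness theorem in $L^\infty_{t\in[0,T)}\frH^1$ is due to Erd\H{o}s, Schlein and Yau \cite{ESY1,ESY2}, who expanded the solution in Feynman graphs. A central obstacle is that $B_{k+1}$ has $2k$ terms, so that iterating \eqref{eq-Duhamel} produces factorially many of them. Klainerman and Machedon \cite{KM} regrouped these terms by their ``board game'', and obtained a shorter proof under an additional space-time bound on the solution.

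Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} then brought in the quantum de Finetti theorem. They combined it with the board game, a decomposition into binary trees, and recursive Strichartz estimates, and proved uniqueness with no space-time condition. Hong, Taliaferro and Xie \cite{HTX} carried this scheme to lower regularity, using dispersive estimates and Sobolev norms of negative order.

A different route, free of combinatorics, was found by Ammari, Liard and Rouffort \cite{ALR}. They show that the de Finetti measures solve a Liouville equation. An infinite dimensional version of the method of characteristics for rough vector fields (see also \cite{AL}) then reduces the problem to the uniqueness of weak solutions of the NLS. This principle is very general, and was recently applied to the energy-critical quintic hierarchy in \cite{CHS}.

\section{Statement of main results}

Our aim is to prove the main theorem of \cite{CHPS} without the machinery of either approach. We apply the Duhamel formula only once, so there are no terms to count or regroup. We also need no evolution equation for the de Finetti measures, and the proof of uniqueness uses no result about the NLS. The heart of the argument is the estimate in Section \ref{sec-bounds}.

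\subsection{Prerequisites}
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^3)$, and $\langle g,f\rangle=\int\overline g f$. Besides H\"older's inequality and the Sobolev embedding $H^1\subset L^4\cap L^6$, we use
\begin{equation}\label{eq-disp}
 \|U(t)f\|_4\leq t^{-3/4}\|f\|_{4/3}\,,\qquad t>0\,.
\end{equation}
This is the Riesz-Thorin interpolation of $\|U(t)f\|_2=\|f\|_2$ and $\|U(t)f\|_\infty\leq t^{-3/2}\|f\|_1$.

A sequence $(\gamma^{(k)})_{k\in\N}$ is {\em admissible} if each $\gamma^{(k)}$ is non-negative, has trace one, and equals the partial trace $\tr_{k+1}\gamma^{(k+1)}$. It is a {\em weak-* limit} if there are non-negative operators $\gamma_N$ of trace one on $L^2_{sym}(\R^{3N})$ such that, for every $k$, the marginals $\tr_{k+1,\dots,N}\,\gamma_N$ converge to $\gamma^{(k)}$ as $N\to\infty$, in the weak-* topology of the trace class.

\begin{theorem}[Quantum de Finetti]\label{thm-dF}
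If $(\gamma^{(k)})_{k\in\N}$ is admissible or a weak-* limit, then there is a Borel probability measure $\mu$ on the closed unit ball of $L^2$ with
\begin{equation}\label{eq-dF}
 \gamma^{(k)}=\int d\mu(\phi)\,(|\phi\rangle\langle\phi|)^{\otimes k}\,,\qquad k\in\N\,.
\end{equation}
\end{theorem}

The admissible case is due to St{\o}rmer \cite{St} and Hudson and Moody \cite{HM}, and the other to Ammari and Nier \cite{AN1,AN2} and Lewin, Nam and Rougerie \cite{LNR}. When \eqref{eq-dF} holds for such a measure, we say that $\mu$ {\em represents} $\gamma$.

The second part of the main theorem refers to the NLS flow. We recall the standard result which defines it; see \cite{Kato} or \cite[Chapter 4]{Caz}. Set
\[
 \cB_M:=\{\phi\in H^1:\|\phi\|_{H^1}\leq M\}\,,\qquad F(\phi):=-i\lambda|\phi|^2\phi\,.
\]

\begin{theorem}[Local NLS flow]\label{thm-NLS}
For every $M>0$ there are $T_M>0$ and $M'<\infty$ such that, for $\phi\in\cB_M$, the equation
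\begin{equation}\label{eq-NLSmild}
 \phi_t=U(t)\phi+\int_0^t ds\,U(t-s)F(\phi_s)
\end{equation}
has a unique solution in $C([0,T_M],H^1)$. This solution stays in $\cB_{M'}$, has constant $L^2$ norm, and depends continuously on $\phi$ in the $H^1$ topology.
\end{theorem}

We write $S_t(\phi):=\phi_t$ for as long as the solution can be continued in $H^1$.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 2.3]{CHPS}}]\label{thm-main}
Let $\lambda=\pm1$. Let $\gamma$ be a mild solution of the GP hierarchy in $L^\infty_{t\in[0,T)}\frH^1$ which, at each time, is admissible or a weak-* limit. Then $\gamma$ is the only such solution with initial data $\gamma(0)$.

Moreover, let $\mu$ represent $\gamma(0)$. Then $S_t(\phi)$ exists on $[0,T)$ for $\mu$-almost every $\phi$, and
\begin{equation}\label{eq-flow}
 \gamma^{(k)}(t)=\int d\mu(\phi)\,\big(|S_t(\phi)\rangle\langle S_t(\phi)|\big)^{\otimes k}\,,\qquad k\in\N\,,\quad t\in[0,T)\,.
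\end{equation}
\end{theorem}

The idea of the proof is to give each of the $2k$ factors in $(|\phi\rangle\langle\phi|)^{\otimes k}$ its own observation time. At time $s$, we propagate the $j$-th factor freely to a time $t_j\geq s$, and measure it in $L^4$ relative to a weight $w(t_j-s)$. By \eqref{eq-disp}, an interaction in this factor costs $(t_j-s)^{-3/4}$. We choose $w$ so that this cost is a small multiple of $\partial_s w(t_j-s)$. The sum of all $2k$ interaction terms is then dominated by the derivative of $\prod_jw(t_j-s)$, and integrating in $s$ loses no factor that depends on $k$.

Several ingredients come from earlier work. The use of Theorem \ref{thm-dF} for this problem is the idea of \cite{CHPS}, as is Lemma \ref{lm-support}, which we reprove. The pair of spaces $L^4$, $L^{4/3}$ comes from the classical uniqueness argument for the NLS \cite{GV,Caz}, and dispersive estimates were applied to the hierarchy in \cite{HTX}. Absorbing a factor $k$ into a time-dependent weight is a device from the abstract Cauchy-Kovalevskaya theory. It was used for the hard sphere hierarchy by Ukai \cite{Ukai}; see also \cite[Chapter 5]{GST}. What appears to be new is the use of one time per factor, in a norm defined by multilinear forms, which makes that device compatible with the singular kernel in \eqref{eq-disp}.

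\section{Proof of Theorem \ref{thm-main}}

In this section we state the main lemma and rewrite the Duhamel formula. The main lemma is proved in Section \ref{sec-bounds}, and the theorem is deduced from it in Section \ref{sec-finish}.

\subsection{Setup of the proof}

\begin{lemma}\label{lm-support}
If $\mu$ represents a sequence $\gamma$ satisfying \eqref{eq-H1}, then $\mu(\cB_M)=1$.
\end{lemma}

\begin{proof}
Let $\Lambda_n:=\langle\nabla\rangle\1_{\{|\nabla|\leq n\}}$. Compression by an orthogonal projection does not increase the trace norm, so
\[
 \int d\mu(\phi)\,\|\Lambda_n\phi\|_2^{2k}=\tr\big(\Lambda_n^{\otimes k}\gamma^{(k)}\Lambda_n^{\otimes k}\big)\leq M^{2k}\,.
\]
Taking $2k$-th roots and letting $k\to\infty$ gives $\|\Lambda_n\phi\|_2\leq M$ for $\mu$-almost every $\phi$. Now let $n\to\infty$.
\end{proof}

Since $H^1$ is separable and its closed balls are closed in $L^2$, we may regard such a $\mu$ as a Borel measure on $H^1$. In the situation of the lemma we have
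\begin{align}\label{eq-Bmu}
 &-i\lambda\,(B_{k+1}\gamma^{(k+1)})(\ux_k;\ux_k')\\
 &\qquad=\int d\mu(\phi)\,(-i\lambda)\sum_{j=1}^k\big(|\phi(x_j)|^2-|\phi(x_j')|^2\big)\prod_{\ell=1}^k\phi(x_\ell)\overline{\phi(x_\ell')}\,.\nonumber
\end{align}
Indeed, with an approximate identity $\delta_\epsilon$ in \eqref{eq-B}, this holds with $|\delta_\epsilon*\phi|^2$ in place of $|\phi|^2$. Because $H^1\subset L^6$, the functions $|\delta_\epsilon*\phi|^2\phi$ converge to $|\phi|^2\phi$ in $L^2$, and are bounded there uniformly for $\phi\in\cB_M$. Dominated convergence gives \eqref{eq-Bmu} in $L^2(\R^{6k})$, with a norm bounded in terms of $k$ and $M$.

The integrand in \eqref{eq-Bmu} is a sum of $2k$ terms. Each is obtained from the product $\prod_\ell\phi(x_\ell)\overline{\phi(x_\ell')}$ by {\em replacing one copy of $\phi$ by $F(\phi)$}.

By a {\em de Finetti solution} we mean a mild solution in $L^\infty_{t\in[0,T)}\frH^1$ which is represented by some measure at each time. Nothing is assumed about how the measure depends on time. By Theorem \ref{thm-dF}, the solutions in Theorem \ref{thm-main} are of this kind.

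Let $\gamma_1,\gamma_2$ be de Finetti solutions with $\gamma_1(0)=\gamma_2(0)$, and let $M>0$ be a constant for which both satisfy \eqref{eq-H1}. Choose measures $\mu_t^{(1)},\mu_t^{(2)}$ representing them, and put
\[
 \nu_t:=\mu_t^{(1)}-\mu_t^{(2)}\,.
\]
This signed measure is concentrated on $\cB_M$ and has total variation at most $2$. Since $U(\theta)$ is unitary on $H^1\subset L^4$, there is an $R>0$, depending only on $M$, such that
\begin{equation}\label{eq-R}
 \|U(\theta)\phi\|_4\leq R\,,\qquad \phi\in\cB_M\,,\quad\theta\in\R\,.
\end{equation}
Our main lemma is the following.

\begin{lemma}\label{lm-main}
If $0<\tau<T$ and $64R^2\tau^{1/4}\leq1$, then $\gamma_1(t)=\gamma_2(t)$ for all $t\in[0,\tau]$.
\end{lemma}

\subsection{The Duhamel formula for multilinear forms}
By \eqref{eq-disp} and H\"older's inequality,
\begin{equation}\label{eq-tri}
 \|U(\theta)(g_1\overline{g_2}g_3)\|_4\leq\theta^{-3/4}\|g_1\|_4\|g_2\|_4\|g_3\|_4\,,\qquad\theta>0\,.
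\end{equation}
We test the hierarchy against a class of objects which is closed under composition with this trilinear map.

\begin{definition}
Let $m=2k$ with $k\in\N$. An {\em $m$-form} is a map $A:(L^4)^m\to\C$ which is linear in $k$ of its arguments and antilinear in the other $k$, in any order, and for which
\[
 \|A\|:=\sup\big\{|A(f_1,\dots,f_m)|:\|f_1\|_4,\dots,\|f_m\|_4\leq1\big\}<\infty\,.
\]
\end{definition}

\begin{lemma}\label{lm-Duhamel}
Let $A$ be an $m$-form, let $t\in[0,T)$, and let $t_1,\dots,t_m\geq t$. Write $\phi_j(s):=U(t_j-s)\phi$. Then
\begin{align}\label{eq-tested}
 &\int d\nu_t(\phi)\,A\big(\phi_1(t),\dots,\phi_m(t)\big)\\
 &\qquad=\int_0^t ds\sum_{j=1}^m\int d\nu_s(\phi)\,A\big(\phi_1(s),\dots,U(t_j-s)F(\phi),\dots,\phi_m(s)\big)\,,\nonumber
\end{align}
where $U(t_j-s)F(\phi)$ takes the place of $\phi_j(s)$.
\end{lemma}

\begin{proof}
After relabeling, $A$ is linear in its first $k$ arguments. Suppose first that
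\begin{equation}\label{eq-product}
 A(f_1,\dots,f_m)=\prod_{j=1}^k\langle g_j,f_j\rangle\,\overline{\langle g_{k+j},f_{k+j}\rangle}\,,\qquad g_1,\dots,g_m\in L^2\cap L^{4/3}\,.
\end{equation}
Subtract the equations \eqref{eq-Duhamel} for $\gamma_1$ and $\gamma_2$; the initial terms cancel. The integrands are bounded in $L^2(\R^{6k})$, so we may take the inner product with any element of that space. We choose
\[
 \prod_{j=1}^k h_j(x_j)\overline{h_{k+j}(x_j')}\,,\qquad h_j:=U(t-t_j)g_j\,.
\]
By \eqref{eq-dF}, \eqref{eq-Bmu} and $\langle h_j,U(t-s)f\rangle=\langle g_j,U(t_j-s)f\rangle$, the result is \eqref{eq-tested}.

For general $A$, let $P_nf:=\sum_Q|Q|^{-1}\langle\1_Q,f\rangle\1_Q$, where $Q$ runs over the dyadic cubes of side $2^{-n}$ contained in $[-n,n]^3$. These operators are contractions on $L^4$ and converge strongly to the identity. The form $A_n:=A(P_n\,\cdot\,,\dots,P_n\,\cdot\,)$ is a finite linear combination of forms \eqref{eq-product}, so it satisfies \eqref{eq-tested}. Also, $\|A_n\|\leq\|A\|$ and $A_n\to A$ pointwise. By \eqref{eq-R} and \eqref{eq-tri}, the integrands for $A_n$ are bounded by $\|A\|R^m$ on the left, and by $\|A\|R^{m+2}(t-s)^{-3/4}$ on the right. Dominated convergence, first in $\phi$ and then in $s$, gives \eqref{eq-tested} for $A$.
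\end{proof}

\section{Weighted $L^4$-bounds}\label{sec-bounds}

\begin{proof}[Proof of Lemma \ref{lm-main}]
For $0\leq\theta\leq\tau$, define
\[
 w(\theta):=R\,\big(2-(\theta/\tau)^{1/4}\big)\,.
\]
Then $w\geq R$. By the assumption on $\tau$, we have for $\theta>0$
\begin{equation}\label{eq-w}
 w(0)^3\,\theta^{-3/4}=32R^2\tau^{1/4}\,\big(-w'(\theta)\big)\leq-\tfrac12\,w'(\theta)\,.
\end{equation}
Let $K\geq0$ be the smallest constant such that
\begin{equation}\label{eq-K}
 \Big|\int d\nu_t(\phi)\,A\big(U(t_1-t)\phi,\dots,U(t_m-t)\phi\big)\Big|\leq K\,\|A\|\prod_{j=1}^m w(t_j-t)
\end{equation}
for all even $m$, all $m$-forms $A$, all $t\in[0,\tau]$, and all $t_1,\dots,t_m\in[t,\tau]$. By \eqref{eq-R}, the left side is at most $2\|A\|R^m$, so $K\leq2$. We will show that $K\leq K/2$.

Fix $A$ and $t,t_1,\dots,t_m$ as in \eqref{eq-K}. For $0\leq s<t$ and $1\leq j\leq m$, set
\begin{align*}
 &A_{j,s}(f_1,\dots,f_{j-1},g_1,g_2,g_3,f_{j+1},\dots,f_m)\\
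 &\qquad:=A\big(f_1,\dots,f_{j-1},\,-i\lambda\,U(t_j-s)(g_1\overline{g_2}g_3),\,f_{j+1},\dots,f_m\big)\,.
\end{align*}
This map has one more linear and one more antilinear argument than $A$. By \eqref{eq-tri}, it is an $(m+2)$-form with
\[
 \|A_{j,s}\|\leq(t_j-s)^{-3/4}\|A\|\,.
\]
The $j$-th term on the right of \eqref{eq-tested} is exactly an integral of the type in \eqref{eq-K}. It is taken at time $s$, with the form $A_{j,s}$ and the $m+2$ times
\[
 t_1,\dots,t_{j-1},\,s,\,s,\,s,\,t_{j+1},\dots,t_m\in[s,\tau]\,.
\]
We bound it by \eqref{eq-K}, and then use \eqref{eq-w} and the Leibniz rule:
\begin{align*}
 &\Big|\int d\nu_t(\phi)\,A\big(U(t_1-t)\phi,\dots,U(t_m-t)\phi\big)\Big|\\
 &\qquad\leq K\|A\|\int_0^t ds\sum_{j=1}^m (t_j-s)^{-3/4}\,w(0)^3\prod_{\ell\neq j}w(t_\ell-s)\\
 &\qquad\leq\frac K2\,\|A\|\int_0^t ds\,\frac{d}{ds}\prod_{\ell=1}^m w(t_\ell-s)\\
 &\qquad\leq\frac K2\,\|A\|\prod_{\ell=1}^m w(t_\ell-t)\,.
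\end{align*}
By minimality, $K\leq K/2$. Since $K$ is finite, $K=0$.

Now take $t_1=\dots=t_m=t$ in \eqref{eq-K}, with $A$ as in \eqref{eq-product}. We find that $\gamma_1^{(k)}(t)-\gamma_2^{(k)}(t)$ is orthogonal to every tensor product of $2k$ functions in $L^2\cap L^{4/3}$. These products span a dense subspace of $L^2(\R^{6k})$, so $\gamma_1^{(k)}(t)=\gamma_2^{(k)}(t)$.
\end{proof}

\section{Concluding the proof}\label{sec-finish}

By the group property of $U^{(k)}$, if $\gamma$ is a de Finetti solution on $[0,T)$ and $0\leq t_0<T$, then $\gamma(t_0+\cdot)$ is one on $[0,T-t_0)$, with the same constant $M$. Given $t\in(0,T)$, choose $n$ so large that Lemma \ref{lm-main} applies with $\tau=t/n$. Applying it $n$ times gives $\gamma_1(t)=\gamma_2(t)$. Thus a de Finetti solution is determined by its initial data. This proves the first part of Theorem \ref{thm-main}.

For the second part, let $\gamma$ satisfy \eqref{eq-H1} on $[0,T)$ with the constant $M$, and let $\mu$ represent $\gamma(0)$. By Lemma \ref{lm-support} and Theorem \ref{thm-NLS}, we can define
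\[
 \widetilde\gamma^{(k)}(t):=\int d\mu(\phi)\,\big(|S_t(\phi)\rangle\langle S_t(\phi)|\big)^{\otimes k}\,,\qquad 0\leq t<T_M\,.
\]
This sequence is represented by the image measure $(S_t)_*\mu$, and satisfies \eqref{eq-H1} with the constant $M'$. By \eqref{eq-NLSmild}, the curve $t\mapsto U(-t)S_t(\phi)$ is continuously differentiable in $L^2$, with derivative $U(-t)F(S_t(\phi))$. The product rule therefore gives
\begin{align*}
 &\frac{d}{dt}\,U^{(k)}(-t)\big(|S_t(\phi)\rangle\langle S_t(\phi)|\big)^{\otimes k}\\
 &\qquad=-i\lambda\,U^{(k)}(-t)B_{k+1}\big(|S_t(\phi)\rangle\langle S_t(\phi)|\big)^{\otimes(k+1)}
\end{align*}
in $L^2(\R^{6k})$. The right side is bounded and continuous in $(t,\phi)\in[0,T_M]\times\cB_M$. Integrating in $t$ and $\phi$, and using Fubini's theorem and \eqref{eq-Bmu}, we see that $\widetilde\gamma$ satisfies \eqref{eq-Duhamel}. Hence $\widetilde\gamma$ is a de Finetti solution with initial data $\gamma(0)$. By uniqueness, \eqref{eq-flow} holds for $t<\min(T,T_M)$.

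Finally, let $t\in(0,T)$ be arbitrary, and choose $n$ with $h:=t/n<T_M$. We have just shown that $(S_h)_*\mu$ represents $\gamma(h)$. By Lemma \ref{lm-support}, this measure is again concentrated on $\cB_M$, with the original constant $M$. We may therefore repeat the argument from time $h$, with the same $T_M$. After $n$ steps, we find that the NLS solution exists on $[0,t]$ for $\mu$-almost every $\phi$, and that $(S_t)_*\mu$ represents $\gamma(t)$, which is \eqref{eq-flow}. Letting $t$ increase to $T$ along a sequence shows that $\mu$-almost every solution exists on all of $[0,T)$, in the focusing case as well. The proof of Theorem \ref{thm-main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{AL} Z. Ammari, Q. Liard, {\em On uniqueness of measure-valued solutions to Liouville's equation of Hamiltonian PDEs}, Discrete Contin. Dyn. Syst. {\bf 38} (2018), 723--748.

\bibitem{ALR} Z. Ammari, Q. Liard, C. Rouffort, {\em On well-posedness for general hierarchy equations of Gross-Pitaevskii and Hartree type}, Arch. Ration. Mech. Anal. {\bf 238} (2020), 845--900.

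\bibitem{AN1} Z. Ammari, F. Nier, {\em Mean field limit for bosons and infinite dimensional phase-space analysis}, Ann. Henri Poincar\'e {\bf 9} (2008), 1503--1574.

\bibitem{AN2} Z. Ammari, F. Nier, {\em Mean field propagation of Wigner measures and BBGKY hierarchies for general bosonic states}, J. Math. Pures Appl. {\bf 95} (2011), 585--626.

\bibitem{Caz} T. Cazenave, {\em Semilinear Schr\"odinger equations}, Courant Lecture Notes {\bf 10}, Amer. Math. Soc., 2003.

\bibitem{CHPS} T. Chen, C. Hainzl, N. Pavlovi\'c, R. Seiringer, {\em Unconditional uniqueness for the cubic Gross-Pitaevskii hierarchy via quantum de Finetti}, Comm. Pure Appl. Math. {\bf 68} (2015), 1845--1884. We refer to the version arXiv:1307.3168.

\bibitem{CHS} X. Chen, J. Holmer, S. Shen, {\em Uniqueness of global weak solutions for the defocusing energy-critical NLS}, arXiv:2611.14175.

\bibitem{ESY1} L. Erd\H{o}s, B. Schlein, H.-T. Yau, {\em Derivation of the cubic non-linear Schr\"odinger equation from quantum dynamics of many-body systems}, Invent. Math. {\bf 167} (2007), 515--614.

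\bibitem{ESY2} L. Erd\H{o}s, B. Schlein, H.-T. Yau, {\em Derivation of the Gross-Pitaevskii equation for the dynamics of Bose-Einstein condensate}, Ann. of Math. {\bf 172} (2010), 291--370.

\bibitem{GST} I. Gallagher, L. Saint-Raymond, B. Texier, {\em From Newton to Boltzmann: hard spheres and short-range potentials}, Zurich Lectures in Advanced Mathematics, Eur. Math. Soc., 2013.

\bibitem{GV} J. Ginibre, G. Velo, {\em On a class of nonlinear Schr\"odinger equations. I. The Cauchy problem, general case}, J. Funct. Anal. {\bf 32} (1979), 1--32.

\bibitem{HTX} Y. Hong, K. Taliaferro, Z. Xie, {\em Unconditional uniqueness of the cubic Gross-Pitaevskii hierarchy with low regularity}, SIAM J. Math. Anal. {\bf 47} (2015), 3314--3341.

\bibitem{HM} R. L. Hudson, G. R. Moody, {\em Locally normal symmetric states and an analogue of de Finetti's theorem}, Z. Wahrsch. Verw. Gebiete {\bf 33} (1976), 343--351.

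\bibitem{Kato} T. Kato, {\em On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46} (1987), 113--129.

\bibitem{KM} S. Klainerman, M. Machedon, {\em On the uniqueness of solutions to the Gross-Pitaevskii hierarchy}, Comm. Math. Phys. {\bf 279} (2008), 169--185.

\bibitem{LNR} M. Lewin, P. T. Nam, N. Rougerie, {\em Derivation of Hartree's theory for generic mean-field Bose systems}, Adv. Math. {\bf 254} (2014), 570--621.

\bibitem{St} E. St{\o}rmer, {\em Symmetric states of infinite tensor products of $C^*$-algebras}, J. Funct. Anal. {\bf 3} (1969), 48--68.

\bibitem{Ukai} S. Ukai, {\em The Boltzmann-Grad limit and Cauchy-Kovalevskaya theorem}, Japan J. Indust. Appl. Math. {\bf 18} (2001), 383--392.

\end{thebibliography}

\end{document}
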